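\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\HER}{Her}

\title{Recognizing Domination Graphs:\\ coNP-completeness and the tractable clique numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex $x$ of a graph is \emph{dominated} by another vertex $y$ if every neighbour of $x$
other than $y$ is also a neighbour of $y$. A \emph{domination graph} is a graph in which every
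induced subgraph with at least two vertices has a dominated vertex. This class of perfect graphs
was introduced by Dahlhaus, Hammer, Maffray, and Olariu in 1994, and the complexity of
recognizing it has remained open.

We prove that recognizing domination graphs is coNP-complete, and we determine the clique numbers
for which the problem is tractable. A graph with clique number at most three is a domination graph
if and only if it is weakly chordal, which can be tested in polynomial time. In contrast, the
problem is coNP-complete already for weakly chordal graphs with clique number four.
The hardness proof adapts a reduction that Bodirsky and Guzm\'an-Pro gave for hereditary
first-order logic.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}
\emph{Elimination schemes} are among the oldest tools for recognizing graph classes: one singles
out a kind of redundant vertex, and asks that such a vertex can always be found.
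By a theorem of Dirac~\cite{Dirac}, a graph is chordal if and only if each of its induced subgraphs
has a vertex whose neighbours are pairwise adjacent. Rose, Tarjan, and Lueker~\cite{RTL} turned
this into a linear-time algorithm. Corneil, Lerchs, and Stewart Burlingham~\cite{CLS}
characterized cographs in the same way, using twins. In both cases a vertex is redundant because
some other vertex sees all of its neighbours. The same notion underlies the vicinal preorder
studied by F\"oldes and Hammer~\cite{FoldesHammer}, and the description of cop-win graphs by
Nowakowski and Winkler~\cite{NW}.

Dahlhaus, Hammer, Maffray, and Olariu~\cite{DHMO} introduced the class that results when nothing
more is asked of a redundant vertex, and called its members \emph{domination graphs}.
The class contains all graphs with no induced house and no induced cycle of length at least
five~\cite{DHMO}, as well as all tolerance graphs and all trapezoid graphs~\cite{RusuSpinrad}.
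Every domination graph is weakly chordal, and hence perfect~\cite{Hayward}. The converse fails,
as is shown by a graph on 24 vertices due to Hayward~\cite{Hayward} (see also~\cite{RusuSpinrad}).

Weakly chordal graphs can be recognized in polynomial time~\cite{SpinradSritharan}.
For domination graphs the complexity of recognition was left open
(see~\cite{RusuSpinrad,SpinradBook}), and to the best of our knowledge neither an efficient
algorithm nor a hardness result has been found since. In this paper we settle the problem.

\subsection*{Domination graphs}
Let $x$ and $y$ be distinct vertices of a graph. We say that $x$ is \emph{dominated by} $y$ if
$N(x)\subseteq N[y]$; the two vertices may or may not be adjacent. We call a graph
\emph{irreducible} if it has at least two vertices and none of them is dominated.
Thus a \emph{domination graph} is a graph with no irreducible induced subgraph.

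Deleting dominated vertices one by one does not test this property.
For instance, a graph with a universal vertex can always be reduced to a single vertex in this
way, whatever its induced subgraphs are.

\subsubsection*{Three simple examples}
The first two examples show that the problem is easy if only one kind of domination is allowed.
The third lists the obvious obstructions.

\begin{example}[Chordal graphs]\label{ex:chordal}
A vertex whose neighbourhood is a clique is dominated by each of its neighbours.
On the other hand, in a cycle of length at least four no vertex is dominated by a neighbour.
By Dirac's theorem, the chordal graphs are therefore exactly the graphs in which every induced
subgraph with an edge has a vertex that is dominated by a \emph{neighbour}. Dually, asking for
domination by a \emph{non-neighbour} in every induced subgraph that is not complete yields the
complements of chordal graphs.
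\end{example}

\begin{example}[Cographs]\label{ex:cographs}
Two vertices dominate each other precisely when they are twins. So if we ask for
\emph{mutual} domination, then we obtain the cographs~\cite{CLS}.
\end{example}

\begin{example}[Holes and antiholes]\label{ex:holes}
A \emph{hole} is an induced cycle of length at least five, and an \emph{antihole} is the complement
of a hole. Both are irreducible (Observation~\ref{obs:basic}). A graph that contains neither is
called \emph{weakly chordal}.
\end{example}

\subsection*{Hereditary first-order logic}
For a first-order sentence $\phi$, Bodirsky and Guzm\'an-Pro~\cite{BGP} write $\HER(\phi)$ for the
class of finite structures all of whose non-empty substructures satisfy $\phi$.
Membership in such a class is always in coNP. Domination graphs fit this framework.

\begin{observation}\label{obs:sentence}
A graph is a domination graph if and only if it belongs to $\HER(\phi)$ for
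\[
\phi:=\exists x,y\,\forall z\;\Big(z=x\;\lor\;\big(x\neq y\land(z=y\lor\lnot E(x,z)\lor E(y,z))\big)\Big).
\]
In particular, recognizing domination graphs is in $\mathrm{coNP}$.
\end{observation}

The main theorem of~\cite{BGP} places $\HER(\phi)$ in P whenever the quantifier prefix of $\phi$ is of
the form $\forall^\ast\exists^\ast$ or $\forall^\ast\exists\forall^\ast$, and it provides
a coNP-complete example for each remaining prefix. For the prefix $\exists\exists\forall$, the
example is a sentence about digraphs which says that \emph{there is a sink or a symmetric edge}.
To prove hardness, one arranges the clauses of a 3SAT instance as layers around a directed cycle,
with one vertex for each occurrence of a literal, and joins complementary literals by symmetric
edges. A substructure without a sink has to go all the way around the cycle. If it also avoids the
symmetric edges, then it is a satisfying assignment. Layered reductions of this kind go back to the
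work of Gabow, Maheshwari, and Osterweil~\cite{GMO} on paths with forbidden pairs.

Neither this classification nor the subsequent study of the computational power of the
logic~\cite{BGP2} determines the complexity for the sentence in Observation~\ref{obs:sentence}.
The closest hardness result for undirected graphs that we know of is due to Bonnet, Duron,
Sylvester, and Zamaraev~\cite{BDSZ}: it is coNP-complete to decide whether every induced subgraph
with at least two vertices has two vertices whose neighbourhoods differ in at most eight other
vertices. The particular difficulty with domination graphs lies in Example~\ref{ex:holes}.
An unsatisfiable formula has to be mapped to a weakly chordal graph, so the long cycle
cannot simply be drawn in the graph.

\subsection*{Our contributions}
We prove that recognizing domination graphs is coNP-complete (Theorem~\ref{thm:hard}).
We also locate the point at which the problem becomes hard. For inputs with clique number at
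most $k$ (Theorem~\ref{thm:classification}),
\begin{itemize}
    \item either $k\le 3$, the domination graphs are exactly the weakly chordal graphs, and the
    problem is in P, or
    \item $k\ge 4$, and the problem is coNP-complete even if the input is weakly chordal.
\end{itemize}
The same classification holds for the stability number. Moreover, the Exponential Time Hypothesis
rules out an algorithm with running time $2^{o(n)}$ on graphs with $n$ vertices
(Corollary~\ref{cor:consequences}).

Our reduction keeps both ingredients of the one in~\cite{BGP}, but expresses them through
domination. The directed cycle becomes a cycle of obligations. The vertex of a clause is dominated,
and so acts as a sink, unless one of its gadgets is present. That gadget in turn contains a
dominated vertex unless a literal of the clause and the vertex of the next clause are present.
A symmetric edge becomes a pair of literals one of which dominates the other in the whole graph.
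The shape of the gadget is borrowed from Hayward's example (see Remark~\ref{rem:hayward}).

\subsection*{Outline}
Section~\ref{sect:prelims} fixes the notation. In Section~\ref{sect:rules} we introduce the gadget
and use it to build irreducible graphs. The reduction is given in Section~\ref{sect:hardness}.
In Section~\ref{sect:clique} we treat graphs with clique number at most three and derive the
classification. Section~\ref{sect:open} lists some open problems.

\section{Preliminaries}
\label{sect:prelims}

\subsection*{Graphs}
Graphs are finite, simple, and undirected. We write $\bG,\bH,\dots$ for graphs and $G,H,\dots$ for
their vertex sets. For $D\subseteq G$, the graph $\bG[D]$ is the subgraph induced by $D$, and
$\bG-D:=\bG[G\setminus D]$. The complement of $\bG$ is $\overline{\bG}$.
The set of neighbours of $x$ is $N(x)$, and $N[x]:=N(x)\cup\{x\}$. By $N(D)$ we mean the set of
vertices outside $D$ that have a neighbour in $D$. We identify a connected component with its
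vertex set.

A vertex, or a set of vertices, is \emph{complete} to a set $D$ disjoint from it if all edges between
the two are present. A non-empty set $D$ is \emph{co-connected} if $\overline{\bG}[D]$ is connected.
The \emph{clique number} and the \emph{stability number} of a graph are the largest sizes of a
clique and of a stable set, respectively.

\subsection*{Witnesses}
A \emph{witness} for an ordered pair $(x,y)$ of distinct vertices is an element of
$N(x)\setminus N[y]$, that is, a third vertex that is adjacent to $x$ and not to $y$.
So $x$ is dominated by $y$ if and only if $(x,y)$ has no witness. A set $H\subseteq G$ with
$|H|\ge 2$ induces an irreducible graph if and only if every ordered pair of distinct
elements of $H$ has a witness in $H$.

\begin{observation}\label{obs:basic}
Let $\bG$ be a graph with at least two vertices.
\begin{enumerate}
    \item A vertex $x$ is dominated by $y$ in $\bG$ if and only if $y$ is dominated by $x$ in
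    $\overline{\bG}$. Hence, the class of domination graphs is closed under complementation.
    \item If $N(x)$ is a (possibly empty) clique, then $x$ is dominated.
    \item Holes and antiholes are irreducible. Hence, domination graphs are weakly chordal.
\end{enumerate}
\end{observation}
\begin{proof}
The witnesses for $(x,y)$ in $\bG$ are the witnesses for $(y,x)$ in $\overline{\bG}$, which gives
the first item. In the second item, $x$ is dominated by any neighbour, and by any other vertex if
it has no neighbour. For the third item, a dominated vertex of a cycle would lie on a cycle of
length three or four. The claim for antiholes follows from the first item.
\end{proof}

\section{Irreducible graphs from rules}
\label{sect:rules}
In this section we describe a family of irreducible graphs that is flexible enough to encode
satisfying assignments.

A \emph{frame} is a complete tripartite graph with \emph{classes} $Q_0,Q_1,Q_2$, together with a
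choice of two vertices in each class, called its \emph{anchors}. The vertices of a frame, including
the anchors, are called \emph{hubs}. A \emph{rule} is a triple $\rho=(h,u,w)$ of hubs from three
different classes such that neither $u$ nor $w$ is an anchor. We call $h$ the \emph{head} of $\rho$.

The \emph{gadget} of $\rho$ is an induced path $p_\rho\, m_\rho\, q_\rho$ on three new vertices.
It is attached to the frame by the following edges, and no others (see Figure~\ref{fig:gadget}):
\begin{itemize}
    \item $h$ is adjacent to $p_\rho$;
    \item $u$ is adjacent to $m_\rho$ and $q_\rho$;
    \item $w$ is adjacent to $p_\rho$ and $q_\rho$;
    \item the four anchors in the classes of $u$ and $w$ are complete to the gadget.
\end{itemize}
Given a frame and a set $\calR$ of rules, we write $\bG(\calR)$ for the graph that consists of the
frame and one gadget for each rule in $\calR$. There are no edges between different gadgets.
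We drop the subscript $\rho$ when the rule is clear.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=0.9,
  v/.style={circle,draw,fill=white,minimum size=7pt,inner sep=0pt}]
  \node[v,label=left:$p$] (p) at (-1.5,0) {};
  \node[v,label=above left:$m$] (m) at (0,0) {};
  \node[v,label=right:$q$] (q) at (1.5,0) {};
  \node[v,fill=black,label=above:$h$] (h) at (-3,1.7) {};
  \node[v,fill=black,label=above:$w$] (w) at (0,1.7) {};
  \node[v,fill=black,label=above:$u$] (u) at (3,1.7) {};
  \node[draw,rounded corners] (A) at (0,-1.7) {the four anchors in the classes of $u$ and $w$};
  \draw[thick] (p)--(m)--(q) (h)--(p) (p)--(w)--(q) (m)--(u)--(q);
  \draw[line width=2.4pt] (A)--(p) (A)--(m) (A)--(q);
\end{tikzpicture}
\caption{The gadget of a rule $(h,u,w)$. Each bold line stands for four edges.
Edges between hubs are not drawn.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:irreducible}
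If every hub is the head of a rule in $\calR$, then $\bG(\calR)$ is irreducible.
\end{lemma}
\begin{proof}
We give a witness for each pair $(x,y)$ of distinct vertices.

First suppose that $x$ is a hub, and choose a rule $\rho=(x,u,w)\in\calR$.
\begin{itemize}
    \item If $y$ is a hub in the class of $x$, or a vertex in the gadget of another rule, then
    $p_\rho$ is a witness.
    \item If $y$ is a hub in another class, then an anchor of that class different from $y$ is
    a witness.
    \item If $y$ is $p_\rho$, $m_\rho$, or $q_\rho$, then a witness is $u$, $w$, or $p_\rho$,
    respectively.
\end{itemize}
Now suppose that $x$ belongs to the gadget $p\,m\,q$ of a rule $(h,u,w)$.
\begin{itemize}
    \item If $y$ is a hub in the class of $u$ or of $w$, then an anchor of that class different
    from $y$ is a witness.
    \item If $y$ is a hub in the class of $h$, or a vertex of another gadget, then $y$ is adjacent to
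    neither $m$ nor $q$. So $m$ is a witness if $x\in\{p,q\}$, and $q$ is a witness if $x=m$.
    \item If $y$ belongs to the same gadget, then a witness is listed in the following table.
\end{itemize}
\[
\begin{array}{c|cccccc}
(x,y) & (p,m) & (p,q) & (m,p) & (m,q) & (q,p) & (q,m)\\ \hline
\text{witness} & h & h & q & p & u & w
\end{array}
\]
This covers all pairs.
\end{proof}

\begin{example}\label{ex:36}
Consider a frame whose only hubs besides the anchors are $c_2\in Q_0$, $c_1\in Q_1$, and $t\in Q_2$.
Take the rules $(y,c_1,t)$ for $y\in Q_0$, the rules $(y,c_2,t)$ for $y\in Q_1$, and the rules
$(y,c_1,c_2)$ for $y\in Q_2$. By Lemma~\ref{lem:irreducible}, the resulting graph on $36$ vertices
is irreducible. We will see in Remark~\ref{rem:36} that it is weakly chordal and $4$-colourable.
\end{example}

\begin{remark}\label{rem:hayward}
The idea of attaching three-vertex paths to mutually complete parts, by a single edge to some parts
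and by almost all edges to others, comes from Hayward's graph~\cite{Hayward}. There the parts are
complements of three-vertex paths. Using three stable sets with anchors instead keeps the clique
number at four, and it makes each gadget behave like an implication (Lemma~\ref{lem:forward}).
\end{remark}

\section{Hardness of the recognition problem}
\label{sect:hardness}
In this section we construct, for each 3SAT instance $\psi$, a weakly chordal $4$-colourable graph
$\bG_\psi$ that is a domination graph if and only if $\psi$ is unsatisfiable.

\subsection*{The construction}
Let $V$ be the set of variables of $\psi$, and let $C_1,\dots,C_M$ be its clauses, viewed as sets of
at most three literals. We write $\bar v$ for the negation of $v\in V$. By repeating a clause we may
assume that $M$ is even and positive. By adding a new variable we may assume that some
$t\in V$ never occurs negated in a clause.

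The frame has one \emph{clause hub} $c_i$ for each $i\in\{1,\dots,M\}$, and we put $c_{M+1}:=c_1$.
Besides its two anchors,
\begin{itemize}
    \item $Q_0$ contains the clause hubs $c_i$ with $i$ even,
    \item $Q_1$ contains the clause hubs $c_i$ with $i$ odd, and
    \item $Q_2$ contains the literals $v$ and $\bar v$ for all $v\in V$.
\end{itemize}
The set $\calR_\psi$ consists of the rules
\begin{align}
&(c_i,c_{i+1},\ell) &&\text{for } i\in\{1,\dots,M\}\text{ and }\ell\in C_i, \tag{R1}\\
&(y,c_1,t) &&\text{for both anchors } y \text{ of } Q_0, \tag{R2}\\
&(y,c_2,t) &&\text{for both anchors } y \text{ of } Q_1, \tag{R3}\\
&(y,c_1,c_2) &&\text{for all } y\in Q_2. \tag{R4}
\end{align}
Since $M$ is even, the entries of each triple lie in three different classes. Note that the second
entry of every rule is a clause hub. The rules (R1) play the role of the directed cycle
in~\cite{BGP}.

The graph $\bG_\psi$ is obtained from $\bG(\calR_\psi)$ by adding the following
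\emph{conflict edges}, for each variable $v$ and each rule $\rho\in\calR_\psi$ in which $\bar v$
occurs:
\begin{itemize}
    \item if $\bar v$ is the head of $\rho$, then we join $v$ to $p_\rho$;
    \item if $\bar v$ is the third entry of $\rho$, then we join $v$ to $p_\rho$, $m_\rho$, and $q_\rho$.
\end{itemize}
There are $M+2|V|+6$ hubs and at most $3M+2|V|+6$ rules. Hence, $\bG_\psi$ has at most
$10M+8|V|+24$ vertices, and it can be computed in polynomial time.

For a rule $\rho=(h,u,w)$, let $A_\rho$ consist of the four anchors in the classes of $u$ and $w$,
together with $v$ if $w=\bar v$. Let $B_\rho$ consist of $h$, together with $v$ if $h=\bar v$.
Thus $B_\rho$ is contained in the class of $h$, while $A_\rho$ is disjoint from that class and
contains neither $u$ nor $w$. In $\bG_\psi$ we have
\begin{equation}\label{eq:nbhd}
N(p)=\{m,w\}\cup A_\rho\cup B_\rho,\qquad
N(m)=\{p,q,u\}\cup A_\rho,\qquad
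N(q)=\{m,u,w\}\cup A_\rho.
\end{equation}

\begin{observation}\label{obs:construction}
The graph $\bG_\psi$ is $4$-colourable, and for each $v\in V$ the hub $\bar v$ is dominated by $v$.
\end{observation}
\begin{proof}
Give colour $j$ to the hubs in $Q_j$. For each rule $\rho$, give $m_\rho$ the colour of the head of
$\rho$, and give colour $3$ to $p_\rho$ and $q_\rho$. This colouring is proper by~\eqref{eq:nbhd}.
The hubs $v$ and $\bar v$ have the same neighbours in the frame, and the conflict edges join $v$ to
every neighbour of $\bar v$ in a gadget.
\end{proof}

\subsection*{From assignments to irreducible subgraphs}

\begin{lemma}\label{lem:complete}
If $\psi$ is satisfiable, then $\bG_\psi$ has an irreducible induced subgraph.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. We may assume that it makes $t$ true. Let $Z$ consist of the
anchors, the clause hubs, and the true literals, and let $\calR$ be the set of those rules in
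$\calR_\psi$ whose three entries lie in $Z$. Consider the subgraph of $\bG_\psi$ induced by $Z$ and
the gadgets of the rules in $\calR$.

A conflict edge joins a hub $v$ to the gadget of a rule in which $\bar v$ occurs. Since $Z$ does
not contain both $v$ and $\bar v$, the subgraph contains no conflict edge. So it is the graph
$\bG(\calR)$ over the frame induced by $Z$. Every clause has a true literal, so every clause hub is
the head of a rule of type (R1) in $\calR$. The other elements of $Z$ are heads of rules of types
(R2)--(R4) in $\calR$. The claim now follows from Lemma~\ref{lem:irreducible}.
\end{proof}

\subsection*{From irreducible subgraphs to assignments}
Throughout this subsection, $\bH$ is an irreducible induced subgraph of $\bG_\psi$.
By Observation~\ref{obs:construction},
\begin{equation}\label{eq:consistent}
\text{there is no variable $v$ such that $H$ contains both $v$ and $\bar v$.}
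\end{equation}
The graph $\bH$ may contain only a part of a gadget, and we have to show that such parts are of no
help. Call a rule $\rho\in\calR_\psi$ \emph{active} if $p_\rho\in H$ and
$B_\rho\cap H\neq\varnothing$. We repeatedly use the following property of the frame: if $y$ is a hub,
then every hub that is a witness for a pair $(x,y)$ lies in the class of $y$.

\begin{lemma}\label{lem:forward}
If $\rho=(h,u,w)$ is active, then $H$ contains $m_\rho$, $q_\rho$, $u$, $w$, and both anchors in the
class of $u$.
\end{lemma}
\begin{proof}
By~\eqref{eq:consistent}, the set $B_\rho\cap H$ has exactly one element $b$. We read off witnesses
from~\eqref{eq:nbhd}. Every witness for $(p,b)$ lies in $\{m\}\cup(B_\rho\setminus\{b\})$, and so
$m\in H$. The only witness for $(m,b)$ is $q$, and so $q\in H$. The only witness for $(q,p)$ is $u$,
and the only witness for $(q,m)$ is $w$. Hence, $u,w\in H$.

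Since $u$ and $w$ lie in different classes, the class of $u$ meets $A_\rho$ exactly in its two
anchors. These anchors are the only witnesses for $(p,u)$, so one of them, say $a$, belongs to $H$.
The only witness for $(p,a)$ is the other anchor, which therefore belongs to $H$ as well.
\end{proof}

The next lemma says that a hub without an active rule behaves like a sink.

\begin{lemma}\label{lem:sink}
Suppose that $H$ contains a hub $y$ and an anchor $a\neq y$ of the same class. Then there is an active
rule $\rho$ with $y\in B_\rho$.
\end{lemma}
\begin{proof}
Let $z\in H$ be a witness for $(y,a)$. Since $y$ and $a$ have the same neighbours in the frame, $z$
belongs to the gadget of some rule $\rho$. The anchor $a$ is complete to the gadget of every rule
whose head is outside its class. So the head of $\rho$ is in the class of $a$ and $y$.
By~\eqref{eq:nbhd}, the only edges between that class and the gadget of $\rho$ join $B_\rho$
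to $p_\rho$. Thus $z=p_\rho$ and $y\in B_\rho$.
\end{proof}

\begin{lemma}\label{lem:start}
At least one rule is active.
\end{lemma}
\begin{proof}
Suppose that no rule is active. If $H$ consists of hubs only, then either it contains two hubs of the
same class, which dominate each other in $\bH$, or it is a clique. Both cases are impossible.
So $H$ meets the gadget $P=\{p,m,q\}$ of some rule $\rho=(h,u,w)$. Since $\rho$ is not active, no
vertex of $P\cap H$ has a neighbour in $H$ in the class of $h$.

Let $Q$ be one of the other two classes. We claim that
\begin{equation}\label{eq:one}
\text{at most one vertex of $Q\cap H$ has a neighbour in $P$.}
\end{equation}
If $Q\cap H$ contains an anchor, then $|Q\cap H|=1$ by Lemma~\ref{lem:sink}. Otherwise, the only
candidates are $u$, if $Q$ is the class of $u$, and $w$ and possibly $v$ with $w=\bar v$, if $Q$ is the
class of $w$. So~\eqref{eq:one} follows from~\eqref{eq:consistent}.

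If some $x\in P\cap H$ has no neighbour in $P\cap H$, then its neighbours in $\bH$ are hubs from
pairwise different classes. They form a clique, and so $x$ is dominated in $\bH$ by
Observation~\ref{obs:basic}. Therefore, $H$ contains $m$ and some $x\in\{p,q\}$.
By~\eqref{eq:nbhd}, and since $\rho$ is not active, the only possible witness for $(x,m)$ in $H$
is $w$. Hence, $w\in H$.

Finally, consider a witness $z\in H$ for $(m,w)$. Both $p$ and $q$ are adjacent to $w$, so $z$ is a
hub. It lies in the class of $w$, it is different from $w$, and it is adjacent to $m$. As $w$ also has
a neighbour in $P$, this contradicts~\eqref{eq:one}.
\end{proof}

\begin{lemma}\label{lem:sound}
The formula $\psi$ is satisfiable, and $\bH$ is neither a hole nor an antihole.
\end{lemma}
\begin{proof}
Say that a clause hub is \emph{reached} if $H$ contains it together with both anchors of its class.
By Lemma~\ref{lem:start}, there is an active rule $\rho=(h,u,w)$. Its second entry $u$ is a clause
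hub, which is reached by Lemma~\ref{lem:forward}.

Suppose that $c_i$ is reached. By Lemma~\ref{lem:sink}, there is an active rule $\sigma$ with
$c_i\in B_\sigma$. Since $c_i$ is not a literal, it is the head of $\sigma$, and so
$\sigma=(c_i,c_{i+1},\ell)$ for some $\ell\in C_i$. By Lemma~\ref{lem:forward}, we have $\ell\in H$,
and $c_{i+1}$ is reached. Going once around the cycle $c_1,\dots,c_M$, we find that $H$ contains a
literal of every clause. By~\eqref{eq:consistent}, some assignment makes all literals in $H$ true.
This assignment satisfies $\psi$.

For the second claim, $\bH$ contains the triangle $\{m_\rho,q_\rho,u\}$, so it is not a hole.
The hub $u$ and the two anchors of its class form a stable set of size three in $\bH$, so it is not an
antihole.
\end{proof}

\begin{theorem}\label{thm:hard}
Recognizing domination graphs is $\mathrm{coNP}$-complete, even for weakly chordal $4$-colourable
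graphs.
\end{theorem}
\begin{proof}
The problem is in coNP by Observation~\ref{obs:sentence}. By Lemmas~\ref{lem:complete}
and~\ref{lem:sound}, the graph $\bG_\psi$ is a domination graph if and only if $\psi$ is
unsatisfiable. It is $4$-colourable by Observation~\ref{obs:construction}.
A hole or an antihole in $\bG_\psi$ would be an irreducible induced subgraph, which
Lemma~\ref{lem:sound} excludes. So $\bG_\psi$ is weakly chordal for every $\psi$.
\end{proof}

\begin{remark}\label{rem:36}
If $V=\{t\}$, $M=2$, and $C_1=C_2=\{t\}$, then the subgraph of $\bG_\psi$ found in the proof of
Lemma~\ref{lem:complete} is the graph from Example~\ref{ex:36}. That graph is therefore weakly
chordal and $4$-colourable.
\end{remark}

\section{Domination graphs and the clique number}
\label{sect:clique}
In this section we show that the number four in Theorem~\ref{thm:hard} cannot be lowered, unless
$\mathrm{P}=\mathrm{NP}$. The reason is structural: every irreducible weakly chordal graph contains a
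clique of size four.

\subsection*{Clique number at most three}
A \emph{pocket} of a graph $\bG$ is a connected component $D$ of $\bG-N[a]$ for some vertex $a$, which
we call a \emph{guard} of $D$. Equivalently, $\bG[D]$ is connected, $a\notin D\cup N(D)$, and $a$ is
complete to $N(D)$. A pocket with one element is a vertex that is dominated by the guard.
Our plan is to make a pocket smaller until a dominated vertex appears.

The first lemma is a special case of a theorem of Hayward~\cite{Hayward} on minimal cutsets.
We include a proof to keep the paper self-contained.

\begin{lemma}[Hayward]\label{lem:hayward}
Let $D$ be a pocket of a weakly chordal graph $\bG$. If $N(D)$ is co-connected, then some vertex
of $D$ is complete to $N(D)$.
\end{lemma}
\begin{proof}
Let $a$ be a guard of $D$. Choose a maximal co-connected set $T\subseteq N(D)$ such that some vertex
of $D$ is complete to $T$; any one-element subset of $N(D)$ has these properties.
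Suppose that $T\neq N(D)$. Then there is $s_0\in N(D)\setminus T$ such that $T\cup\{s_0\}$ is
co-connected.

Let $v_1,\dots,v_k$ be a shortest path in $\bG[D]$ from a vertex that is complete to $T$ to a
neighbour of $s_0$. This path is induced, and $v_k$ is the only neighbour of $s_0$ on it.
By the maximality of $T$, the vertex $v_k$ has a non-neighbour in $T$. In particular, $k\ge 2$.
Let $s_0,s_1,\dots,s_j$ be a shortest path in $\overline{\bG}[T\cup\{s_0\}]$ from $s_0$ to a
vertex that is not adjacent to $v_k$ in $\bG$. Then $j\ge 1$, the path is induced in
$\overline{\bG}$, and $s_0,\dots,s_{j-1}$ are adjacent to $v_k$ in $\bG$.
Since $s_j$ is adjacent to $v_1$, there is a largest $l$ such that $s_j$ is adjacent to $v_l$, and we
have $l<k$.

If $j=1$, then $s_1,v_l,\dots,v_k,s_0,a$ is a hole. So $j\ge 2$, and $s_j$ is adjacent to $s_0$ in
$\bG$. Now $s_j,v_l,\dots,v_k,s_0$ is an induced cycle of length $k-l+3$, which forces $l=k-1$.
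Let $i$ be the largest index such that $s_i$ is not adjacent to $v_{k-1}$. This index exists because
$s_0$ is not adjacent to $v_{k-1}$, and $i<j$. Then $s_i,\dots,s_j,v_k,a,v_{k-1}$ is an induced cycle
of length at least five in $\overline{\bG}$, a contradiction.
\end{proof}

The second lemma will be applied when $N(D)$ is not co-connected.

\begin{lemma}\label{lem:shrink}
Let $D$ be a pocket of a graph $\bG$ without holes, and let $T$ be a non-empty subset of $N(D)$ that
is complete to $N(D)\setminus T$. If some vertex of $D$ has no neighbour in $T$, then some proper
subset of $D$ is a pocket.
\end{lemma}
\begin{proof}
Let $a$ be a guard of $D$, and suppose that $r\in D$ has no neighbour in $T$. For $b\in T$, let $D_b$
be the connected component of $\bG[D\setminus N(b)]$ that contains $r$. Choose $b\in T$ such that
$|D_b|$ is minimum. Since $b$ has a neighbour in $D$, we have $D_b\neq D$. We show that $b$ is complete
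to $N(D_b)$, so that $D_b$ is a pocket with guard $b$.

The vertices of $N(D_b)$ that lie in $D$ are adjacent to $b$ by the definition of $D_b$. Those that
lie in $N(D)\setminus T$ are adjacent to $b$ by assumption. Suppose that some $b'\in N(D_b)\cap T$ is
not adjacent to $b$. Note that $b'\neq b$, because $b$ has no neighbour in $D_b$.

We claim that $b'$ is adjacent to every $c\in N(D_b)\cap D$. Otherwise, take a shortest path from $b'$
to $c$ whose inner vertices lie in $D_b$. It is induced and has length at least two. Together with the
path $c,b,a,b'$ it forms a hole, because $b$ has no neighbour in $D_b\cup\{b'\}$ and $a$ has no
neighbour in $D$. This proves the claim.

The claim implies that $D_{b'}\subseteq D_b$. The inclusion is proper, since $b'$ has a neighbour in
$D_b$. This contradicts the choice of $b$.
\end{proof}

\begin{theorem}\label{thm:K4-free}
Every weakly chordal graph with clique number at most three is a domination graph.
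\end{theorem}
\begin{proof}
The hypotheses are inherited by induced subgraphs. So it suffices to find a dominated vertex in every
such graph $\bG$ with at least two vertices. If $\bG$ is complete, then every vertex is dominated.
Otherwise, $\bG$ has a pocket. Let $D$ be a pocket of minimum size, let $a$ be a guard of $D$, and put
$S:=N(D)$. If $|D|=1$, then we are done, so assume that $|D|\ge 2$.

Suppose first that some $v\in D$ is complete to $S$. A vertex in $D\setminus N[v]$ would lie in a
connected component of $\bG-N[v]$ that is a proper subset of $D$, contrary to the choice of $D$.
Hence, $D\cup S\subseteq N[v]$, and every other vertex of $D$ is dominated by $v$.

Now suppose that no vertex of $D$ is complete to $S$. Then $S$ is non-empty, and it is not
co-connected by Lemma~\ref{lem:hayward}. So $S$ can be partitioned into non-empty sets $S_1$ and $S_2$
that are complete to each other. Both sets are stable, since an edge in one of them would form a
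clique of size four with $a$ and any vertex of the other. By Lemma~\ref{lem:shrink} and the choice of
$D$, every vertex of $D$ has a neighbour in $S_1$ and a neighbour in $S_2$.

Let $vv'$ be an edge of $\bG[D]$, and let $i\in\{1,2\}$. Choose neighbours $s\in S_i$ of $v$ and
$s'\in S_i$ of $v'$. If neither of them is adjacent to both $v$ and $v'$, then $a,s,v,v',s'$ is a
hole. So $v$ and $v'$ have a common neighbour in $S_1$ and a common neighbour in $S_2$. These four
vertices form a clique, a contradiction.
\end{proof}

\subsection*{Classification}
We can now combine the two sides.

\begin{theorem}\label{thm:classification}
Let $k$ be a positive integer, and let $\mathcal C$ be the class of graphs with clique number at most
$k$, or the class of graphs with stability number at most $k$.
\begin{itemize}
    \item If $k\le 3$, then a graph in $\mathcal C$ is a domination graph if and only if it is weakly
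    chordal, and this can be decided in polynomial time.
    \item If $k\ge 4$, then deciding whether a graph in $\mathcal C$ is a domination graph is
    $\mathrm{coNP}$-complete, even for weakly chordal inputs.
\end{itemize}
\end{theorem}
\begin{proof}
Domination graphs and weakly chordal graphs are both closed under complementation, so it is enough to
consider the clique number. The equivalence in the first item follows from
Observation~\ref{obs:basic} and Theorem~\ref{thm:K4-free}, and weakly chordal graphs can be recognized
in polynomial time~\cite{SpinradSritharan}. The second item follows from Theorem~\ref{thm:hard},
because a $4$-colourable graph has clique number at most four.
\end{proof}

Inspecting all induced subgraphs decides the problem in time $2^n\cdot n^{O(1)}$ on graphs with $n$
vertices. The reduction limits how far this can be improved, and it also limits the ways in which
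the class can be described.

\begin{corollary}\label{cor:consequences}
The following statements hold for the class of domination graphs.
\begin{enumerate}
    \item Under the Exponential Time Hypothesis, it cannot be recognized in time $2^{o(n)}$, even
    among weakly chordal $4$-colourable graphs with $n$ vertices.
    \item Unless $\mathrm{NP}=\mathrm{coNP}$, it is not definable in existential second-order logic.
    In particular, it is then not characterized by the existence of a vertex ordering that avoids
    finitely many ordered patterns.
    \item Unless $\mathrm{P}=\mathrm{NP}$, it is not the class of graphs in $\HER(\phi)$ for any
    sentence $\phi$ with quantifier prefix of the form $\forall^\ast\exists^\ast$ or
    $\forall^\ast\exists\forall^\ast$.
\end{enumerate}
\end{corollary}
\begin{proof}
Under the Exponential Time Hypothesis, 3SAT cannot be solved in time $2^{o(|V|+M)}$~\cite{IPZ}.
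The first item follows because $\bG_\psi$ has $O(|V|+M)$ vertices. A class as in the second item
belongs to NP, and a class as in the third item belongs to P by~\cite{BGP}. So both items follow from
Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusion and Open Problems}
\label{sect:open}
We showed that recognizing domination graphs is coNP-complete, and that the border between the
tractable and the hard cases lies between clique numbers three and four. The following questions
remain.
\begin{enumerate}
    \item For which graphs $\bF$ is the problem in P on graphs without an induced copy of $\bF$?
    By Theorem~\ref{thm:classification}, it is coNP-complete whenever $\bF$ has a clique or a stable
    set of size five. By Ramsey's theorem, this leaves finitely many graphs $\bF$.
    \item Can the minimal irreducible graphs be recognized in polynomial time?
    Theorem~\ref{thm:hard} shows that they are hard to find inside a given graph, but it does not
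    exclude a simple description of them.
    \item Classify the complexity of $\HER(\phi)$ on undirected graphs for all sentences $\phi$ with
    quantifier prefix $\exists\exists\forall$. Example~\ref{ex:cographs} and Theorem~\ref{thm:hard}
    show that both tractable and hard cases occur.
    \item Can domination graphs be recognized in time $O(c^n)$ for some $c<2$?
\end{enumerate}

\end{document}
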